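\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand\ex{\operatorname{ex}}
\newcommand\dd{\mathrm{d}}
\newcommand\ind[1]{\mathbf{1}_{#1}}

\begin{document}
\title{Counting dense connected hypergraphs via a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2015 Bollob\'as and Riordan determined asymptotically how many $r$-uniform
hypergraphs with $s$ labelled vertices and $m$ edges are connected, for $r$ fixed and
$m/s\to\infty$. They deduced their formula from a bivariate local limit theorem for the
giant component. We give a short, self-contained proof of the same formula, in the same
range. A choice of signs cancels the tree components and leaves an explicit alternating
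binomial sum. We show that this sum is asymptotic to the probability of connectedness,
and also to a sum that can be evaluated by the binomial theorem.
\end{abstract}

\section{Introduction and results}

The purpose of this paper is to give a simple proof of the asymptotic formula for the
number of connected uniform hypergraphs of large average degree.
We fix $r\ge 2$ once and for all; implied constants may depend on $r$.
Among the $r$-uniform hypergraphs with vertex set $[s]=\{1,\ldots,s\}$ and
$m\le\binom sr$ edges, let $C_r(s,m)$ be the number, and $P_r(s,m)$ the proportion,
that are connected. We always write $d=rm/s$ for the average degree.

For graphs, the asymptotics of these quantities were found by Bender, Canfield and
McKay~\cite{BCM}. For hypergraphs the problem was solved in three parts.
Behrisch, Coja-Oghlan and Kang~\cite{BCK} treated $m-s/(r-1)=\Theta(s)$, and
Bollob\'as and Riordan treated first $m-s/(r-1)=o(s)$, in~\cite{BRsparse}, and then
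$m/s\to\infty$, in~\cite{BR}. We are concerned with the last of these results.

To state it, for large $d$ define $\xi=\xi(d)\in(0,1)$ by
\begin{equation}\label{xidef}
 d=\frac{(1-\xi^r)\log(1/\xi)}{(1-\xi^{r-1})(1-\xi)}.
\end{equation}
The right-hand side is bounded on each interval $[\delta,1)$ with $\delta>0$, and its
derivative is asymptotic to $-1/\xi$ as $\xi\to0$. Thus for large $d$ there is exactly one
solution; it depends smoothly on $d$, and tends to $0$ as $d\to\infty$. Put
\begin{equation}\label{Fdef}
 F_r(d)=d\log(1-\xi)-\frac dr\log(1-\xi^r)-\frac{\xi}{1-\xi}\log\xi-\log(1-\xi).
\end{equation}

\begin{theorem}[{Bollob\'as and Riordan~\cite[Theorem 1.1]{BR}}]\label{main}
Fix $r\ge2$, and suppose that $s\to\infty$ and $d=rm/s\to\infty$. Then
\begin{equation}\label{Pform}
 P_r(s,m)\sim e^{-sF_r(d)}.
\end{equation}
If also $m=o(s^{4/3})$, then
\begin{equation}\label{Cform}
 C_r(s,m)\sim e^{-(r-1)d/2-\ind{r=2}d^2/4}\,\frac{s^{rm}}{m!\,r!^m}\,e^{-sF_r(d)}.
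\end{equation}
\end{theorem}

\begin{remark}
Our proof assumes nothing about random graphs or hypergraphs, not even the threshold for
connectedness. The most advanced tools used are the residue theorem and Stirling's
formula, the latter only up to a constant factor.
\end{remark}

\subsection{Comparison to related work}

For $r\ge3$, the only earlier proof of Theorem~\ref{main} that we know of is the original
one. Following an approach of Coja-Oghlan, Moore and Sanwalani~\cite{CMS}, it views a
connected hypergraph as the giant component of a larger random hypergraph. It requires
branching process estimates, sharp estimates for the means and variances of the order and
size of the giant component, a smoothing argument giving a bivariate local limit theorem,
and a substantial calculation to return to $C_r(s,m)$. We need none of these steps. In
particular we neither use nor reprove the local limit theorem, which is of interest in
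itself. Andreis and Veshaj~\cite{AV} recently applied the giant component approach to
multitype graphs, with accuracy $e^{o(s)}$.

For graphs there are other methods. Van der Hofstad and Spencer~\cite{HS} analyse
breadth-first search. Pittel and Wormald~\cite{PW} count $2$-cores and then attach forests;
Sato and Wormald~\cite{SW} do the same for sparse $3$-uniform hypergraphs.
Closest in spirit to our argument is that of de Panafieu~\cite{dP}, for graphs with
$m-s=\Theta(s)$. He counts graphs with no tree or unicyclic components, using cores and a
bivariate saddle-point analysis, and shows that almost all of them are connected.

We too rely on the principle that tree components are the main obstacle to connectedness.
The difference is that we cancel them by signs, and so never count trees or cores. The
identity that does this, Lemma~\ref{parity}, is a signed version of the familiar device of
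two-colouring components, as in the Fortuin--Kasteleyn representation~\cite{FK} of the Ising
model. We have not seen it used for this purpose before. The integral with which we
estimate the resulting sum is the classical one of N\"orlund and Rice; see Flajolet and
Sedgewick~\cite{FS}.

\subsection{Reformulation in terms of configurations}

We work with the $r$-uniform version of the standard multigraph model (see, for
example,~\cite{JKLP}). An \emph{$(s,m)$-configuration} is a sequence of $m$ ordered
$r$-tuples of elements of $[s]$, called \emph{edges}, with all repetitions allowed. Its
\emph{incidence graph} is the bipartite multigraph with a node for each vertex, a node for
each edge, and $rm$ \emph{links}: each position in an edge links that edge to the vertex
occupying the position. Components and connectedness refer to this graph.
Let $c(s,m)$ be the number of connected $(s,m)$-configurations, and let
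\[
 Q(s,m)=c(s,m)/s^{rm}
\]
be the probability that a uniformly random one is connected.

\begin{theorem}\label{config}
If $d=rm/s\to\infty$ and $se^{-d}$ is bounded away from $0$, then
$Q(s,m)\sim e^{-sF_r(d)}$.
\end{theorem}

In Section~\ref{sec_prelim} we prove two counting lemmas, the first of which produces the
alternating sum. We estimate this sum in Section~\ref{sec_sum}, and prove
Theorem~\ref{config} in Section~\ref{sec_config}. Theorem~\ref{main} follows in
Section~\ref{sec_main}, by monotonicity.

\section{Counting preliminaries}\label{sec_prelim}

If $U$ is a union of components of a configuration, with $k$ vertices and $j$ edges, its
\emph{excess} is $\ex(U)=(r-1)j-k$. This is the number of links minus the number of nodes,
so it is additive over components, and each component has excess at least $-1$, with
equality for trees. Define the \emph{weight} of a configuration $H$ by
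\[
 w(H)=\prod_{K\not\ni1}\bigl(1+(-1)^{\ex(K)}\bigr),
\]
where $K$ runs over the components not containing the vertex $1$. Weights are non-negative,
and connected configurations have weight $1$. The key property is that
\begin{equation}\label{notrees}
 \text{if $w(H)>0$, then $\ex(K)\ge0$ for every component $K\not\ni1$.}
\end{equation}
Let $W(s,m)$ be the average weight of an $(s,m)$-configuration.

\begin{lemma}\label{parity}
For all $s,m\ge1$ we have
\[
 W(s,m)=\sum_{k=0}^{s-1}(-1)^k\binom{s-1}{k}
 \left(\Bigl(1-\frac ks\Bigr)^r-\Bigl(-\frac ks\Bigr)^r\right)^m.
\]
\end{lemma}
\begin{proof}
Expanding the product gives $w(H)=\sum_U(-1)^{\ex(U)}$, summed over all unions $U$ of
components avoiding $1$. We sum over $H$, choosing the vertex set of $U$ first.
A given $k$-subset of $[s]\setminus\{1\}$ is the vertex set of a union of components with
$j$ edges in exactly $\binom mj k^{rj}(s-k)^{r(m-j)}$ configurations. It therefore contributes
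\[
 \sum_{j=0}^m(-1)^{(r-1)j-k}\binom mj k^{rj}(s-k)^{r(m-j)}
 =(-1)^k\bigl((s-k)^r-(-k)^r\bigr)^m.
\]
Now sum over the subsets and divide by $s^{rm}$.
\end{proof}

To show that disconnected configurations carry little weight, we shall use a crude bound on
the effect of removing vertices and edges.

\begin{lemma}\label{growth}
If $d=rm/s$ is large enough, then for $0\le k<s$ and $0\le j\le m$,
\[
 c(s-k,m-j)\le (s-k)^{-rj}e^{-dk/3}c(s,m).
\]
\end{lemma}
\begin{proof}
Appending edges preserves connectedness, so $(s-k)^{rj}c(s-k,m-j)\le c(s-k,m)$. It thus
suffices to show that $c(n+1,m)\ge e^{d/3}c(n,m)$ for $1\le n<s$.

For each connected $(n,m)$-configuration, fix a spanning tree of its incidence graph. The
number of positions not used by the tree is
\[
 L=rm-(n+m-1)\ge(d/2-1)s.
\]
Overwriting any $i\ge1$ of these positions with the new vertex $n+1$ gives a connected
$(n+1,m)$-configuration in which $n+1$ occurs exactly $i$ times. Each such configuration
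arises in at most $n^i$ ways, as only the overwritten entries have been forgotten. Hence
\[
 c(n+1,m)\ge c(n,m)\sum_{i\ge1}\binom Li n^{-i}=c(n,m)\bigl((1+1/n)^L-1\bigr).
\]
Since $(1+1/n)^s\ge2$, the last factor is at least $2^{d/2-1}-1$. This exceeds $e^{d/3}$ for
large $d$, because $\log2>2/3$.
\end{proof}

\section{The alternating sum}\label{sec_sum}

We first record what we need to know about $\xi$ and $F_r$.

\begin{lemma}\label{asy}
As $d\to\infty$ we have $\xi\sim e^{-d}$, $F_r(d)\sim e^{-d}$ and $F_r'(d)=O(e^{-d})$.
\end{lemma}
\begin{proof}
By \eqref{xidef}, $d=(1+O(\xi))\log(1/\xi)=\log(1/\xi)+o(1)$. Hence $\xi\sim e^{-d}$, and
$F_r(d)=\xi\bigl(1-d+\log(1/\xi)\bigr)+O(d\xi^2)\sim\xi$.
The partial derivative of the right-hand side of \eqref{Fdef} with respect to $\xi$ is
\[
 \frac{\log(1/\xi)}{(1-\xi)^2}-\frac{d(1-\xi^{r-1})}{(1-\xi)(1-\xi^r)},
\]
which vanishes by \eqref{xidef}. So $F_r'(d)=\log(1-\xi)-\frac1r\log(1-\xi^r)=O(\xi)$.
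\end{proof}

The idea of the next proof is to replace the $m$th power in Lemma~\ref{parity} by an
exponential function of $k$, chosen to agree with it to first order at a suitable point.
This point lies outside the range of summation: it is $k=-s\xi/(1-\xi)$.

\begin{lemma}\label{sum}
Under the assumptions of Theorem~\ref{config} we have $W(s,m)\sim e^{-sF_r(d)}$.
\end{lemma}
\begin{proof}
Set
\[
 x=\frac{s\xi}{1-\xi},\qquad
 f(z)=\bigl((1+z/s)^r-(z/s)^r\bigr)^m,\qquad
 g(z)=f(x)\,\xi^{x-z}.
\]
Then $x\sim se^{-d}$, so $x=o(s)$ and $x$ is bounded away from $0$. Since
$1+x/s=1/(1-\xi)$, the definitions \eqref{xidef} and \eqref{Fdef} say precisely that
\begin{equation}\label{meaning}
 f'(x)/f(x)=\log(1/\xi)\qquad\text{and}\qquad e^{-sF_r(d)}=f(x)\,\xi^x(1-\xi)^s.
\end{equation}
For an entire function $\varphi$, write
$\Delta\varphi=\sum_{k=0}^{s-1}(-1)^k\binom{s-1}{k}\varphi(-k)$. By Lemma~\ref{parity} and the
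binomial theorem,
\[
 \Delta f=W(s,m)\qquad\text{and}\qquad
 \Delta g=f(x)\,\xi^x(1-\xi)^{s-1}\sim e^{-sF_r(d)}.
\]
So we must show that $\Delta(f-g)=o(e^{-sF_r(d)})$.

Let $\gamma$ be the circle with centre $-s/2$ and radius $R=x+s/2$, and let
$D(z)=z(z+1)\cdots(z+s)$. By the residue theorem,
\begin{equation}\label{rice}
 \Delta(f-g)=\frac{(s-1)!}{2\pi i}\oint_\gamma\frac{(z+s)\bigl(f(z)-g(z)\bigr)}{D(z)}\,\dd z.
\end{equation}
For $z\in\gamma$ put $y=z+s/2$, so that $|y|=R$. Let $\ell$ be the distance along $\gamma$
from $z$ to the nearer of the two real points $x$ and $-s-x$, and note that
$t=|\operatorname{Im}z|\ge2\ell/\pi$. Finally let $T=d\sqrt x$, so that
$dT^2/s\sim d^3e^{-d}\to0$.

We claim that, uniformly on $\gamma$, the numerator in \eqref{rice} satisfies
\begin{equation}\label{num}
 \bigl|(z+s)\bigl(f(z)-g(z)\bigr)\bigr|=
 \begin{cases} o(sf(x))&\text{if }\ell\le T,\\ O(sf(x))&\text{if }\ell>T.\end{cases}
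\end{equation}
Indeed, $(y+s/2)^r-(y-s/2)^r$ is a polynomial in $y$ with non-negative coefficients, so
$|f(z)|\le f(x)$. Also $|g(z)|\le f(x)$, since $\operatorname{Re}z\le x$, and
$|z+s|\le s+x$. This gives the second bound. If $\ell\le T$, then either
$|z+s|\le x+T=o(s)$, which suffices, or $|z-x|\le T$. In the disc $|z-x|\le T$ we have
$z=o(s)$, so $\log f$ is analytic there, with second derivative $O(m/s^2)=O(d/s)$.
By \eqref{meaning} and Taylor's theorem, $f(z)=g(z)\exp(O(dT^2/s))=(1+o(1))g(z)$ in this
disc, proving \eqref{num}.

In the denominator, pair the factors $z+k$ and $z+s-k$ for $0\le k<s/2$. (If $s$ is even, the
unpaired factor $y$ has constant modulus on $\gamma$.) With $a=s/2-k$, the product of such a
pair is $y^2-a^2$, and $|y^2-a^2|^2=(R^2-a^2)^2+4a^2t^2$. Therefore
\[
 \frac{|D(z)|}{D(x)}=\prod_{0\le k<s/2}
 \left(1+\frac{(s-2k)^2\,t^2}{(x+k)^2(x+s-k)^2}\right)^{1/2}.
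\]
Keep only the factors with $k\le\lceil x\rceil$. There are at least $\max\{2,x\}$ of them. In
each we have $s-2k\sim x+s-k$ and $x+k=O(x)$, so each is at least $(1+2b\ell^2/x^2)^{1/2}$
for some constant $b>0$. Bernoulli's inequality now gives
\begin{equation}\label{den}
 |D(z)|\ge D(x)\,(1+b\ell^2/x).
\end{equation}

The integral of $(1+b\ell^2/x)^{-1}$ over $\ell\ge0$ is $O(\sqrt x)$, and its integral over
$\ell>T$ is $O(x/T)=o(\sqrt x)$. Applying \eqref{num} and \eqref{den} to the four quarters
of $\gamma$, we obtain
\[
 \Delta(f-g)=o\left(f(x)\,\frac{s!\sqrt x}{D(x)}\right).
\]
By Stirling's formula,
\[
 \frac{s!\sqrt x}{D(x)}=\frac{\Gamma(s+1)\,\Gamma(x)\sqrt x}{\Gamma(s+x+1)}
 =O\left(\frac{s^sx^x}{(s+x)^{s+x}}\right)=O\bigl(\xi^x(1-\xi)^s\bigr),
\]
and the result follows from \eqref{meaning}.
\end{proof}

\section{Proof of Theorem~\ref{config}}\label{sec_config}

\begin{proof}[Proof of Theorem~\ref{config}]
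By Lemma~\ref{sum} it is enough to show that $Q(s,m)\sim W(s,m)$, so we bound the total
weight of the disconnected configurations. Given a disconnected $H$ with $w(H)>0$, let $U$
be what remains after deleting a component with the most vertices. Suppose that $U$ has
$k\ge1$ vertices and $j$ edges. Then $H$ has at most $k+1$ components, so $w(H)\le2^k$.

First let $k>s/8$. Then some union of components has between $s/8$ and $7s/8$ vertices:
add components in decreasing order of their numbers of vertices until $s/8$ is reached.
For a given set of $vs$ vertices with $1/8\le v\le7/8$, a random $r$-tuple lies in the set or in
its complement with probability $v^r+(1-v)^r\le\max\{v,1-v\}\le7/8$. There are at most $2^s$
sets, and all weights are at most $2^s$, so these configurations contribute at most
$4^s(7/8)^m$ to $W(s,m)$.

Now let $u=k/s\le1/8$. Given $k$ and $j$, the number of possible vertex sets for $U$ is at most
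\[
 \binom sk(8u)^{k-(r-1)j}.
\]
This is trivial if $(r-1)j\ge k$. Otherwise \eqref{notrees} forces $1\in U$ and
$(r-1)j=k-1$, and only $u\binom sk$ sets of size $k$ contain $1$. Using Lemma~\ref{growth}
and the bounds $\binom sk\le(e/u)^k$ and $k/(s-k)\le2u$, we see that the total weight for a
given $k$ is at most
\begin{multline*}
 \sum_{j=0}^m 2^k\binom sk(8u)^{k-(r-1)j}\binom mj k^{rj}\,c(s-k,m-j)\\
 \le c(s,m)\,(16e)^ke^{-dk/3}\left(1+\frac{(2u)^r}{(8u)^{r-1}}\right)^m.
\end{multline*}
The last factor is at most $(1+u/2)^m\le e^{dk/4}$. Since
$\sum_{k\ge1}(16e^{1-d/12})^k\to0$, the two cases together give
\[
 Q(s,m)\le W(s,m)\le(1+o(1))\,Q(s,m)+4^s(7/8)^m.
\]
By Lemmas~\ref{asy} and~\ref{sum} we have $W(s,m)=e^{-o(s)}$. As $m/s\to\infty$, the final
term above is $o(W(s,m))$, and so $Q(s,m)\sim W(s,m)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec_main}

To pass from configurations to hypergraphs, we add a few extra edges to make up for those
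that are degenerate or repeated.

\begin{lemma}\label{sandwich}
If $d\to\infty$, $d=O(\log s)$ and $h=\lceil d^3\rceil$, then
\[
 Q(s,m)\le P_r(s,m)\le(1+o(1))\,Q(s,m+h).
\]
\end{lemma}
\begin{proof}
Let $E_1,E_2,\ldots$ be the sets of entries of independent uniformly random $r$-tuples from
$[s]$. Enlarge each $E_i$, independently, to a uniformly random $r$-set containing it. The
enlarged sets are independent and uniform, so the first $m$ distinct ones form a uniformly
random $m$-edge hypergraph. This hypergraph is connected whenever the first $m$ tuples form a
connected configuration, giving the first inequality.

For the second, call an index $i$ \emph{bad} if $|E_i|<r$ or $E_i=E_j$ for some $j<i$, and
\emph{good} otherwise. As $h\le m$ for large $s$, the expected number of bad indices
$i\le m+h$ is $O(m/s+m^2/s^r)=O(d^2)$. By Markov's inequality, the event $\mathcal A$ that at
least $m$ of these $m+h$ indices are good has probability $1-O(1/d)$. Any permutation of the
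family of all $r$-subsets of $[s]$ (leaving smaller sets fixed) preserves both the
distribution of $(E_i)$ and the set of good indices. Hence, conditional on $\mathcal A$, the
sets $E_i$ with the first $m$ good indices form a uniformly random $m$-edge hypergraph. If it
is connected, so is the configuration formed by the first $m+h$ tuples. Thus
$Q(s,m+h)\ge\mathbb P(\mathcal A)P_r(s,m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By considering subsequences, it suffices to prove \eqref{Pform} when $se^{-d}$ is bounded
away from $0$, and when $se^{-d}\to0$.

In the first case Lemma~\ref{sandwich} applies. Replacing $m$ by $m+h$ increases $d$ by
$rh/s=o(1)$, and so, by Lemma~\ref{asy}, changes $sF_r(d)$ by $O(he^{-d})=o(1)$. By
Theorem~\ref{config}, both $Q(s,m)$ and $Q(s,m+h)$ are therefore asymptotic to
$e^{-sF_r(d)}$, and \eqref{Pform} follows.

In the second case $sF_r(d)\to0$, so we must show that $P_r(s,m)\to1$. Fix $\varepsilon>0$ and
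let $m'=\lceil(s/r)\log(s/\varepsilon)\rceil$, so that $m\ge m'$ for large $s$. Connectedness is
an increasing property, so the first case and Lemma~\ref{asy} give
$P_r(s,m)\ge P_r(s,m')\to e^{-\varepsilon}$. As $\varepsilon$ is arbitrary, this
proves \eqref{Pform}.

The deduction of \eqref{Cform} is the same routine calculation as in~\cite{BR}. We have
$C_r(s,m)=\binom Nm P_r(s,m)$, where
\[
 N=\binom sr=\frac{s^r}{r!}\exp\left(-\frac1s\binom r2+O(s^{-2})\right).
\]
If $m=o(s^{4/3})$, then $m/s^2$, $m/N$ and $m^3/N^2$ all tend to $0$, so
\[
 \binom Nm\sim\frac{N^m}{m!}\,e^{-m^2/(2N)}
 \sim\frac{s^{rm}}{m!\,r!^m}\,e^{-(r-1)d/2-m^2/(2N)}.
\]
Finally, $m^2/(2N)=\ind{r=2}\,d^2/4+O(m^2/s^3)$ and $m^2/s^3\to0$, which gives \eqref{Cform}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} L.~Andreis and M.~Veshaj,
Counting connected multitype graphs with prescribed edge counts,
preprint (2026), arXiv:2606.17912.

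\bibitem{BCK} M.~Behrisch, A.~Coja-Oghlan and M.~Kang,
The asymptotic number of connected $d$-uniform hypergraphs,
\emph{Combin. Probab. Comput.} \textbf{23} (2014), 367--385;
corrigendum, \textbf{24} (2015), 373--375.

\bibitem{BCM} E.A.~Bender, E.R.~Canfield and B.D.~McKay,
The asymptotic number of labeled connected graphs with a given number of vertices and edges,
\emph{Random Structures Algorithms} \textbf{1} (1990), 127--169.

\bibitem{BRsparse} B.~Bollob\'as and O.~Riordan,
Counting connected hypergraphs via the probabilistic method,
\emph{Combin. Probab. Comput.} \textbf{25} (2016), 21--75.

\bibitem{BR} B.~Bollob\'as and O.~Riordan,
Counting dense connected hypergraphs via the probabilistic method,
\emph{Random Structures Algorithms} \textbf{53} (2018), 185--220; arXiv:1511.04739.

\bibitem{CMS} A.~Coja-Oghlan, C.~Moore and V.~Sanwalani,
Counting connected graphs and hypergraphs via the probabilistic method,
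\emph{Random Structures Algorithms} \textbf{31} (2007), 288--329.

\bibitem{FS} P.~Flajolet and R.~Sedgewick,
Mellin transforms and asymptotics: finite differences and Rice's integrals,
\emph{Theoret. Comput. Sci.} \textbf{144} (1995), 101--124.

\bibitem{FK} C.M.~Fortuin and P.W.~Kasteleyn,
On the random-cluster model. I. Introduction and relation to other models,
\emph{Physica} \textbf{57} (1972), 536--564.

\bibitem{HS} R.~van der Hofstad and J.~Spencer,
Counting connected graphs asymptotically,
\emph{European J. Combin.} \textbf{27} (2006), 1294--1320.

\bibitem{JKLP} S.~Janson, D.E.~Knuth, T.~\L uczak and B.~Pittel,
The birth of the giant component,
\emph{Random Structures Algorithms} \textbf{4} (1993), 233--358.

\bibitem{dP} \'E.~de Panafieu,
Counting connected graphs with large excess,
\emph{Proceedings of FPSAC 2016}, 979--990; arXiv:1604.07307.

\bibitem{PW} B.~Pittel and N.C.~Wormald,
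Counting connected graphs inside-out,
\emph{J. Combin. Theory Ser. B} \textbf{93} (2005), 127--172.

\bibitem{SW} C.M.~Sato and N.~Wormald,
Asymptotic enumeration of sparse connected $3$-uniform hypergraphs,
preprint (2014), arXiv:1401.7381.

\end{thebibliography}
\end{document}
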